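# Uniqueness of black hole microstates in the fivebrane throat

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fivebrane-decoupled JMaRT solutions are known to be the only regular horizonless backgrounds in a finite-parameter family of null-gauged WZW models. We prove their uniqueness without assuming any worldsheet construction. We consider all stationary, toric, horizonless solutions of NSNS supergravity that approach the linear dilaton throat, with no assumption on the rate of approach. With any number of bolts, such a solution is determined by one null $O(d,d)$ vector, one length and one charge per bolt. With a single bolt, it is necessarily the target space of a null-gauged WZW model, and in six dimensions with periodic fermions it is a JMaRT solution. The proof also applies in ten dimensions with arbitrary torus moduli. The known conditions on the gauging parameters follow from regularity, flux quantisation and the spin structure.

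## 1 Introduction

Few black hole microstates have both a smooth supergravity description and a solvable worldsheet theory. The main non-supersymmetric examples are the JMaRT solutions [1]. In the NS5-F1-P frame and the fivebrane decoupling limit, they arise by gauging two null currents in the WZW model on $AdS_3\times S^3\times\mathbb R\times S^1$ [2,3].

Bufalini, Iguri, Kovensky and Turton [4] classified the models in which these currents are arbitrary null combinations of Cartan currents. They showed that smoothness and the absence of horizons and closed timelike curves select the JMaRT family and its limits. Consistency of the string spectrum selects the same family. Later work has computed correlators [5] and partition functions [6] in such models, and has considered other numerator groups [7]. To our knowledge, [4] remains the strongest uniqueness statement for these backgrounds.

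That statement concerns an ansatz in which the dependence on every coordinate is fixed in advance. It leaves open whether other currents or other groups give new microstates of the same kind, as raised in [4]. It also says nothing about solutions with no coset description.

Here we remove the ansatz. We keep only the symmetry $\mathbb R\times U(1)^d$ in $d+3$ dimensions, so the metric, $B$-field and dilaton are unknown functions of two variables. We show that every regular horizonless throat geometry with one bolt is a null-gauged WZW background. In six dimensions, having one bolt means that space has vanishing second Betti number. The coset structure is therefore a consequence of symmetry, topology and the field equations. We also prove a uniqueness theorem for any number of bolts.

Our method comes from black hole uniqueness theory. We use rod structures [8,9] and the comparison of harmonic maps, following Mazur [10] and Weinstein [11]. The closest theorems we know concern Kaluza-Klein vacuum black holes [9] and five-dimensional minimal supergravity [12]; neither covers a linear dilaton throat. The sigma model we use is due to Maharana and Schwarz [13] and Sen [14]. Our comparison solutions are built from the current-current deformation of the $SL(2,\mathbb R)$ model [15,16], in the spirit of Sfetsos' $O(3,3)$ description of rotating fivebranes [17].

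The additional steps are the following. We promote each rod vector to a null vector of $O(d,d)$ and control the harmonic map in the throat. We then show that for one bolt an explicit family realises all possible boundary data. This last step turns uniqueness at fixed data into a classification.

Section 2 defines the class of solutions and states the results. Section 3 reduces the field equations to a harmonic map. Section 4 analyses its boundary behaviour and proves uniqueness. Section 5 classifies the one-bolt solutions and derives the quantisation conditions. Section 6 discusses the scope of the results.

## 2 A class of throat geometries

### 2.1 Assumptions

We set $\alpha'=1$ and work in $d+3$ dimensions with $d\ge3$. The cases of interest are $d=3$ and $d=7$. The field equations are $dH=0$ and

$$R_{MN}+2\nabla_M\nabla_N\Phi=\tfrac14H_{MPQ}H_N{}^{PQ},\qquad d(e^{-2\Phi}{*H})=0,\qquad \nabla^2e^{-2\Phi}=\tfrac16e^{-2\Phi}H^2 .\tag{2.1}$$

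The throat of $n_5>0$ fivebranes is

$$\begin{aligned}g_\infty&=-dt^2+n_5(dx^2+d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2)+\hat g_{ij}dy^idy^j,\\ B_\infty&=n_5\cos^2\theta\,d\phi\wedge d\psi,\qquad \Phi_\infty=-x+\text{const},\end{aligned}\tag{2.2}$$

where $\hat g$ is a flat metric on $T^{d-2}$. The angles $\varphi^a=(\phi,\psi,y^i)$ all have period $2\pi$.

We call a solution of (2.1) *regular* if it satisfies four conditions.

**(A1) Symmetry.** Spacetime is $\mathbb R\times\mathcal C$, and the fields are invariant under $\mathbb R\times T^d$. The connected orbifold $\mathcal C$ is the union of a compact set and one end $[0,\infty)\times S^3\times T^{d-2}$. On the end, the group acts by shifts of $t$ and $\varphi^a$.

**(A2) Causality and absence of horizons.** All orbits of $T^d$ are spacelike and all orbits of $\mathbb R\times T^d$ are timelike. Ergoregions are allowed.

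**(A3) Smoothness up to orbifold singularities.** The orbit space $\mathcal O=\mathcal C/T^d$ is a closed half-plane, and the action is free over its interior. Its boundary consists of consecutive *rods* $I_0,\dots,I_{K+1}$, which meet at *corners*. Near $I_j$ there are orbifold charts in which an integer vector $w_j=w_j^a\partial_a$ rotates a plane with period $2\pi$, while complementary generators act as translations. At a corner, $w_j$ and $w_{j+1}$ rotate the two factors of $\mathbb R^2\times\mathbb R^2$. The fields are smooth in these charts.

**(A4) Asymptotics.** As $x\to\infty$, the differences $g-g_\infty$, $H-dB_\infty$ and $\Phi-\Phi_\infty$ tend uniformly to zero, together with their derivatives. For $d>3$, the moduli $B_{ij}$ also converge. No rate is assumed.

The outer rods have $w_0=\partial_\phi$ and $w_{K+1}=\partial_\psi$. We call the $K$ finite rods *bolts*. Condition (A3) is the usual orbit structure of toric solutions. It is derived in [9] for smooth vacuum black holes, and here it is part of the definition.

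In six dimensions $K$ is topological. The $w_j$ span $\mathbb Q^3$, since otherwise they would all lie in the $(\phi,\psi)$ plane and the flux-carrying $S^3$ would be a boundary. The free region retracts to $T^3$, which gives an exact sequence in rational homology,

$$H_2(T^3)\to H_2(\mathcal C)\to\mathbb Q^{K+2}\xrightarrow{\;(w_j)\;}\mathbb Q^3 .$$

The first map vanishes because each torus $w_i\wedge w_j$ collapses on a rod. Hence $b_2(\mathcal C)=K-1$.

### 2.2 Null-gauged backgrounds

Choose $m,n\in\mathbb Z$, a non-zero $k\in\mathbb Z^{d-2}$, a real covector $p$ and a real number $\Delta$, subject to

$$k^ip_i=n_5mn,\qquad \Delta^2=n_5(m^2+n^2-1)+\hat g_{ij}k^ik^j+\hat g^{ij}p_ip_j .\tag{2.3}$$

Define

$$w=n\,\partial_\phi-m\,\partial_\psi+k^i\partial_i,\qquad \bar w=m\,\partial_\phi-n\,\partial_\psi-\hat g^{ij}p_j\partial_i .\tag{2.4}$$

We use $g_\infty$ to form norms $|\cdot|$ and dual one-forms $\flat$. Then (2.3) says that $w\cdot\bar w=0$ and $|w|^2+|\bar w|^2=n_5+\Delta^2$. Set

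$$\omega=w^\flat,\qquad \bar\omega=\bar w^\flat+\Delta\,dt,\qquad \Sigma=n_5\sinh^2\rho+|w|^2 .\tag{2.5}$$

With $x$ replaced by $\rho\ge0$, the backgrounds of interest are

$$g=g_\infty+\frac{\bar\omega^2-\omega^2}{\Sigma},\qquad B=B_\infty+\frac{\omega\wedge\bar\omega}{\Sigma},\qquad e^{-2\Phi}=\text{const}\cdot\Sigma .\tag{2.6}$$

To see that these are null-gauged WZW backgrounds, write the $AdS_3$ metric as $n_5(-\cosh^2\rho\,d\tau^2+d\rho^2+\sinh^2\rho\,d\sigma^2)$. On $AdS_3\times S^3\times\mathbb R\times T^{d-2}$, the Killing vectors

$$\xi_L=\partial_\tau-\partial_\sigma-\Delta\partial_t+\bar w+w,\qquad \xi_R=\partial_\tau+\partial_\sigma-\Delta\partial_t+\bar w-w$$

are chiral and null, and $-\frac12\xi_L\cdot\xi_R=\Sigma$. Gauging them adds $\xi_L^\flat\otimes\xi_R^\flat/\Sigma$ to $g+B$ and gives $e^{-2\Phi}\propto\Sigma$ [4, Section 2]. In the gauge $\tau=\sigma=0$ this is (2.6).

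For $d=3$ and $\hat g_{11}=R_y^2$, the gauging parameters in the notation of [4] are

$$l_2=m+n,\quad r_2=n-m,\quad l_3=r_3=-\Delta,\quad l_4=\frac p{R_y}-kR_y,\quad r_4=\frac p{R_y}+kR_y .\tag{2.7}$$

Expanding (2.6) then gives the decoupled JMaRT fields as written in [4, Section 5.1].

### 2.3 Results

We fix $n_5$ and $\hat g$, and identify solutions related by diffeomorphisms and shifts of $B$ by closed forms. Section 4 assigns to each bolt a null vector $v_j\in\mathbb R^{d,d}$, a length $\ell_j>0$ and a charge $q_j\in\mathbb R$.

**Theorem 1.** *A regular solution has at least one bolt, and it is uniquely determined by the data $(v_j,\ell_j,q_j)$, $j=1,\dots,K$.*

**Theorem 2.** *The regular solutions with one bolt are exactly the backgrounds (2.3)–(2.6). In six dimensions, flux quantisation further requires $p\in\mathbb Z$, and periodicity of fermions around the $y$ circle requires $m+n$ to be odd. With these two requirements, every regular six-dimensional solution with $b_2(\mathcal C)=0$ is a decoupled JMaRT solution.*

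## 3 Reduction to a harmonic map

In this section we work over the interior of $\mathcal O$. We first put the fields in block-diagonal form, and then choose variables in which the reduced action is positive.

### 3.1 Block-diagonal form

We adapt Carter's circularity argument [18]. The full contraction of an invariant closed form with commuting Killing vectors is constant.

For $H$, these constants vanish by (A4). For the $d$-form $e^{-2\Phi}{*H}$ they also vanish, because any $d$ of the $d+1$ generators include $\partial_\phi$ or $\partial_\psi$, which have zeros. So every non-zero component of $H$ has exactly one leg orthogonal to the orbits.

For any generator $\xi$, the Killing identity and (2.1) give

$$\nabla^M(e^{-2\Phi}\nabla_M\xi_N)=-\tfrac14e^{-2\Phi}H_{NPQ}H_M{}^{PQ}\xi^M .$$

The right-hand side is tangent to the orbits. Hence the contraction of $e^{-2\Phi}{*d\xi}$ with all $d+1$ generators is constant. It vanishes on the rods, so it vanishes everywhere, and the planes orthogonal to the orbits are integrable.

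Since $\mathcal O$ is simply connected, we can write

$$g=h-N^2dt^2+G_{ab}(d\varphi^a+A^adt)(d\varphi^b+A^bdt),\qquad B=\tfrac12B_{ab}\,d\varphi^a\wedge d\varphi^b+B_{ta}\,dt\wedge d\varphi^a .\tag{3.1}$$

Here $h$ is a Riemannian metric on $\mathcal O$. The functions $B_{ab}$ are primitives of $H(\cdot,\partial_a,\partial_b)$, so they are smooth on all of spacetime.

The function $B_{\psi a}$ is constant on $I_{K+1}$, and $B_{\phi i}$ is constant on $I_0$. We set these constants, and the limits of $B_{ij}$, to zero. By (A4), $B_{ab}$ then tends to its value in (2.2).

### 3.2 Duality-covariant variables

On pairs $u=(w;\lambda)$ consisting of a vector and a covector of the torus, define

$$\eta(u,u')=\lambda(w')+\lambda'(w),\qquad \mathcal H(u,u)=G(w,w)+G^{-1}(\lambda-\iota_wB,\lambda-\iota_wB),\tag{3.2}$$

where $(\iota_wB)_a=w^bB_{ba}$. The operator $S=\eta^{-1}\mathcal H$ satisfies $S^2=1$ and preserves both forms. Its $+1$ eigenspace is the graph $\lambda=(G+B)(w,\cdot)$. We also set

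$$\mathcal A=(A^a;\,A^bB_{ba}-B_{ta}),\qquad X=e^{-2\Phi}\sqrt{\det G},\qquad W=NX .\tag{3.3}$$

Toroidal reduction [13] gives the action $\int\sqrt h\,W\,[R_h+(\nabla\log W)^2-h^{\mu\nu}T_{\mu\nu}]$. With capital indices running over all $d+1$ Killing directions,

$$\begin{aligned}T&=\tfrac14g^{AC}g^{BD}(dg_{AB}\,dg_{CD}+dB_{AB}\,dB_{CD})\\&=(d\log N)^2+\tfrac18\operatorname{tr}(\mathcal H^{-1}d\mathcal H)^2-\tfrac12N^{-2}\mathcal H(d\mathcal A,d\mathcal A).\end{aligned}\tag{3.4}$$

For fields of the form (3.1), the equations (2.1) are equivalent to

$$\nabla^2W=0,\qquad R_{\mu\nu}(h)-\nabla_\mu\nabla_\nu\log W=T_{\mu\nu},\tag{3.5}$$

together with the Euler-Lagrange equations of $\int\sqrt h\,W\operatorname{tr}_hT$ for $(N,\mathcal H,\mathcal A)$ at fixed $W$.

### 3.3 Dual potentials

The equation for $\mathcal A$ allows us to define $\chi:\mathcal O\to\mathbb R^{d,d}$, up to a constant, by

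$$d\chi=WN^{-2}\,S\,{*_h}d\mathcal A .\tag{3.6}$$

The triple $\Psi=(X,\mathcal H,\chi)$ then obeys the sigma model equations, with weight $W$, for the positive metric

$$ds^2_{\mathcal M}=(d\log X)^2+\tfrac18\operatorname{tr}(\mathcal H^{-1}d\mathcal H)^2+\tfrac12X^{-2}\mathcal H(d\chi,d\chi).\tag{3.7}$$

This is the dualisation of [14], and it can be checked directly:

- The $\chi$ equation is $d^2\mathcal A=0$.
- The $X$ equation is the $N$ equation, because $\nabla\cdot(W\nabla\log W)=0$ and $|d\chi|_{\mathcal H}/X=|d\mathcal A|_{\mathcal H}/N$.
- The $\mathcal H$ equations agree, because $S^2=1$ implies $\delta\mathcal H(Su,Su)=-\delta\mathcal H(u,u)$.

The metric (3.7) is (3.4) with the time direction replaced by a spacelike circle of radius $X$. It is therefore the invariant metric on

$$\mathcal M=\frac{O(d+1,d+1)}{O(d+1)\times O(d+1)} .$$

This space is complete, simply connected and non-positively curved.

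We will need the bound

$$\operatorname{dist}(\Psi,\Psi')\le\Big|\log\frac X{X'}\Big|+\operatorname{dist}(\mathcal H,\mathcal H')+3\log(1+\delta),\qquad \delta=\frac{|\chi-\chi'|_{\mathcal H}}{X}.\tag{3.8}$$

To obtain the last term, increase $X$ by a factor $1+\delta$, move $\chi$ to $\chi'$, and restore $X$. This path has length at most $2\log(1+\delta)+\delta/(1+\delta)$. The square of the middle term is $\frac18\sum(\log\mu)^2$, summed over the eigenvalues $\mu$ of $\mathcal H^{-1}\mathcal H'$.

## 4 Analysis of the boundary conditions

We now determine how $\Psi$ behaves at the rods, at the corners and at infinity, and use this to prove Theorem 1. We write $\|\cdot\|$ for a fixed Euclidean norm on $\mathbb R^{2d}$. The symbol $\asymp$ means that the ratio of two quantities lies between positive constants.

### 4.1 Rods and null vectors

Let $s$ be the distance from the axis over $I_j$. A smooth invariant function is a smooth function of $s^2$, so if it vanishes on the axis it is divisible by $s^2$. This applies to $g(w_j,\xi)$ for every generator $\xi$. Moreover $g(w_j,w_j)=s^2+O(s^4)$.

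In a basis containing $w_j$, divide the corresponding row of $G_{ab}A^b=g_{ta}$ by $s^2$. The resulting linear system is smooth and invertible. So $A^a$ and $N$ are smooth, with $N>0$ by (A2), and $W/s$ is smooth and positive. At a corner the same argument applies to two rows, and $W/(s_1s_2)$ is smooth and positive.

In the end these operations are uniform on unit intervals of $x$. Condition (A4) therefore gives, with derivatives,

$$N\to1,\qquad A^a\to0,\qquad \frac{W}{e^{2x}\sin2\theta}\to a_\infty>0 .\tag{4.1}$$

Since $w_j$ vanishes on $I_j$, the covector $\lambda_j=\iota_{w_j}B$ is constant there. We define

$$v_j=(w_j;\lambda_j).\tag{4.2}$$

Antisymmetry of $B$, evaluated on a rod and at a corner, gives

$$\eta(v_j,v_j)=0,\qquad \eta(v_j,v_{j+1})=0 .\tag{4.3}$$

For the outer rods, (2.2) gives

$$v_0=(\partial_\phi;\,n_5\,d\psi),\qquad v_{K+1}=(\partial_\psi;\,0),\qquad \eta(v_0,v_{K+1})=n_5 .\tag{4.4}$$

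The outer rods therefore cannot be adjacent, so $K\ge1$.

A change of basis and a constant shift of $B$, both in $O(d,d)$, bring $v_j$ to the form $(\partial_1;0)$. Near an interior point of the rod we then have $G\asymp s^2(d\varphi^1)^2+\sum_{a>1}(d\varphi^a)^2$ and $B_{1a}=O(s^2)$. Substituting into (3.2) and using $W\asymp s$ yields

$$\mathcal H(u,u)\asymp W^2\|u\|^2+\|u\bmod v_j\|^2+W^{-2}\eta(u,v_j)^2 ,\tag{4.5}$$

$$\mathcal H(v_j,v_j)=s^2+O(s^4).\tag{4.6}$$

Equation (4.6) expresses the absence of a conical defect in the orbifold chart.

### 4.2 Weyl coordinates

Orient $\mathcal O$ by $dx\wedge d\theta$. Since $W$ is harmonic, there is a function $Z$ such that $\zeta=Z+iW$ is holomorphic. As $|dZ|=|dW|$ is locally bounded, $\zeta$ is continuous up to the boundary.

On the boundary $\zeta$ is real. It is strictly monotonic there, because $W>0$ inside and $dW\ne0$ on each open rod. Integrating the derivative of (4.1) gives

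$$\zeta=a_\infty e^{2x+2i\theta}(1+o(1)).\tag{4.7}$$

For large $x_0$, the image of the boundary of $\{x\le x_0\}$ thus winds once around any given point of the upper half-plane. By the argument principle, $(Z,W)$ are global coordinates on $\mathcal O$.

We define $\ell_j$ as the $Z$-length of $I_j$, and write $\zeta=re^{i\vartheta}$. Regarding $(W,Z)$ as cylindrical coordinates, $\Psi$ is an axisymmetric harmonic map from $\mathbb R^3$ minus the axis to $\mathcal M$.

### 4.3 Boundary behaviour of the harmonic map

Let $\mathsf n=N^{-1}(\partial_t-A^a\partial_a)$, which is a smooth unit timelike vector. From (3.2) and (3.3),

$$|d\mathcal A|^2_{\mathcal H}=G_{ab}\nabla A^a\cdot\nabla A^b+N^2G^{ab}\,H(\cdot,\mathsf n,\partial_a)\cdot H(\cdot,\mathsf n,\partial_b).$$

Up to the factor $N^2$, the second term is a sum of squares of components of $H$ in an orthonormal frame containing $\mathsf n$. Both terms are therefore bounded, and both tend to zero at infinity. Hence

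$$|d\chi|_{\mathcal H}\le\varepsilon\,W,\tag{4.8}$$

where $\varepsilon$ is a bounded function tending to zero at infinity.

The matrices $G_{ab}$ and $B_{ab}$ are bounded, so $\mathcal H\le C/\det G$. Since $S^2=1$, this also gives $\mathcal H\ge\det G/C$. Then (4.8) implies $\|d\chi\|\le C\varepsilon\,e^{-2\Phi}$. So $\chi$ is continuous up to the boundary, including the corners, and $\chi=o(r)$ at infinity.

Near an open rod, (4.5) and (4.8) give the sharper bounds

$$\|d\chi\|\le C,\qquad \|d\chi\bmod v_j\|\le CW,\qquad |d\,\eta(\chi,v_j)|\le CW^2 .\tag{4.9}$$

In particular, $\chi$ is constant modulo $v_j$ along $I_j$. We define the charge of a bolt by

$$\chi(\text{upper end of }I_j)-\chi(\text{lower end of }I_j)=q_j\,v_j ,\tag{4.10}$$

where upper and lower refer to $Z$.

Fix the additive constants in $Z$ and $\chi$ at one corner. The data $(v_j,\ell_j,q_j)$ then determine the positions of all corners and the values of $\chi$ there. Let $c_j$ be the value of $\chi$ at an endpoint of $I_j$. The map $\Psi$ has the following three properties.

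**(B1)** Near each interior point of $I_j$, we have $X\asymp W$, the estimate (4.5) holds, and $|\chi-c_j|_{\mathcal H}\le CW$.

**(B2)** Near each corner, $X\asymp W$, $\mathcal H\le CW^{-2}$, and $\chi$ is bounded.

**(B3)** As $r\to\infty$, we have uniformly $X/W\to1$, $\chi=o(r)$ and $\mathcal H\le C/\sin^2\vartheta$. For each fixed $\vartheta\in(0,\pi)$, $\mathcal H$ tends to the throat value $\mathcal H_\infty$ at $\theta=\vartheta/2$.

The last bound in (B1) follows by integrating (4.9) away from the rod and using $|v_j|_{\mathcal H}\asymp W$. For (B3) we used $\det G\asymp\sin^22\theta\asymp\sin^2\vartheta$, which follows from (4.1) and (4.7).

### 4.4 Uniqueness at fixed rod data

We now show that *two harmonic maps satisfying (B1)–(B3) with the same data coincide*. We use two standard facts:

- The distance between two harmonic maps into a complete, simply connected, non-positively curved manifold is subharmonic [19].
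- A subharmonic function that is locally bounded above extends subharmonically across a closed polar set, such as a line in $\mathbb R^3$ [20].

Let $U=\operatorname{dist}(\Psi,\Psi')$. By (3.8) and (B1), $U$ is bounded near each interior point of a rod. It therefore extends to a non-negative subharmonic function on $\mathbb R^3$ minus the corners.

Near a corner, (3.8) and (B2) give $U\le C(1+|\log W|)$. At a point a distance $R$ from the corner, apply the mean value inequality on the ball of radius $R/2$. Since $\log W$ is locally integrable, we get $U\le C(1+|\log R|)$.

At large $r$, (3.8) and (B3) give $U\le C(1+|\log\sin\vartheta|)$, and $U\to0$ at each fixed $\vartheta$. By dominated convergence, the average of $U$ over the shell between radii $r/2$ and $3r/2$ tends to zero. The mean value inequality then shows that $U\to0$ uniformly.

Let $R_j$ be the distances to the corners, and take $\epsilon>0$. The function $U-\epsilon\sum_jR_j^{-1}$ is subharmonic. It tends to $-\infty$ at the corners and to zero at infinity, so it is non-positive by the maximum principle. Letting $\epsilon\to0$ gives $U=0$.

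It remains to recover the solution from $\Psi$. The map determines $G_{ab}$, $B_{ab}$, $N=W/X$ and $\Phi$ algebraically, and it determines $d\mathcal A$ through (3.6). The constants in $A^a$ are fixed by (4.1). The other constants in $\mathcal A$ shift $B$ by a closed form.

The conformal class of $h$ is that of $dZ^2+dW^2$. Suppose $h$ and $e^{2\nu}h$ both solve (3.5). Then the symmetric trace-free part of $d\nu\otimes dW$ vanishes, which forces $d\nu=0$. The remaining constant is fixed by (4.6) on $I_0$.

Two regular solutions with the same data thus agree away from the axes. The identification preserves the complete Riemannian metric $g_{MN}+2\mathsf n_M\mathsf n_N$, so it extends across them. This proves Theorem 1.

## 5 Classification for one bolt and matching to JMaRT

We now set $K=1$. We list all possible rod data and construct a harmonic map for each choice, allowing a conical defect. We then impose (4.6).

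### 5.1 The rod data

Let $V$ be the $\eta$-orthogonal complement of $v_0$ and $v_2$. By (4.4), it is defined by $\lambda_\psi=0$ and $\lambda_\phi=-n_5w^\psi$.

Inserting (2.2) into (3.2) shows that $v_0$, $v_2$ and $V$ are mutually $\mathcal H_\infty$-orthogonal, with

$$\begin{gathered}\mathcal H_\infty(v_0,v_0)=n_5\tan^2\theta,\qquad \mathcal H_\infty(v_2,v_2)=n_5\cot^2\theta,\\ \mathcal H_\infty|_V=n_5\big[(w^\phi)^2+(w^\psi)^2\big]+\hat g_{ij}w^iw^j+\hat g^{ij}\lambda_i\lambda_j .\end{gathered}\tag{5.1}$$

The restriction to $V$ is independent of $\theta$.

By (4.3), the bolt vector $v=v_1$ is a null vector in $V$. Writing its vector part $w$ as in (2.4), we have

$$v=(w;\ n_5m\,d\phi-p_i\,dy^i),\qquad \eta(v,v)=2(n_5mn-k^ip_i)=0 .\tag{5.2}$$

This is the first condition in (2.3). If $k$ vanished, then $mn=0$ and $w$ would be parallel to $w_0$ or $w_2$, contrary to (A3). So $k\ne0$.

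Define

$$\bar v=S_\infty v=(\bar w;\ w^\flat+\iota_{\bar w}B_\infty),\qquad L^2=\eta(v,\bar v)=|w|^2+|\bar w|^2 .\tag{5.3}$$

Then $\bar v$ is a constant null vector in $V$, and $\bar w$ is the vector in (2.4).

The only other data are the length $\ell_1=2a$ and the charge $q$. We place the corners at $Z=\pm a$ and set $\chi=\pm qv/2$ there.

### 5.2 Comparison solutions

Define coordinates $(\rho,\theta)$ on $\mathcal O$ by $\zeta=a\cosh(2\rho+2i\theta)$, so that $W=a\sinh2\rho\sin2\theta$. For any $q\in\mathbb R$, set $\beta=q/4a$. Let $\gamma\ge1$ be the unique solution of

$$\gamma(\gamma-1)=L^2\beta^2 .\tag{5.4}$$

With $P=\sinh^2\rho+\gamma$, take

$$N^2=\frac{\cosh^2\rho}{P},\qquad f=\frac{\sinh^2\rho}{P},\qquad \mathcal A=\alpha\,\bar v,\qquad \alpha=\frac\beta P .\tag{5.5}$$

We let $\mathcal H$ agree with $\mathcal H_\infty(\theta)$ except on the plane spanned by $v$ and $\bar v$, where

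$$Sv=f\,\bar v,\qquad S\bar v=f^{-1}v .\tag{5.6}$$

To check the field equations, decompose $\mathbb R^{d,d}$ into the $(v_0,v_2)$ plane, the $(v,\bar v)$ plane and their complement. Consider the compact group generated by $-1$ on the first plane and the stabiliser of $\mathcal H_\infty$ on the complement. We may consistently restrict the action to the fields it fixes. For these fields $\mathcal H$ is block diagonal and constant on the complement, and $\mathcal A$ lies in the second plane. The coefficient of $v$ in $\mathcal A$ enters quadratically, so it can be set to zero.

Writing $\mathcal H(v_0,v_0)=n_5F^2$, we obtain

$$T=(d\log F)^2+(d\log N)^2+(d\log\sqrt f)^2-\frac{L^2\,d\alpha^2}{2fN^2}.$$

Let $\Box=W^{-1}\nabla\cdot W\nabla$, computed with the metric $d\rho^2+d\theta^2$. The matter equations are

$$\Box\log F=0,\qquad \nabla\cdot\frac{W\nabla\alpha}{fN^2}=0,\qquad \Box\log N=\Box\log\sqrt f=\frac{L^2(\nabla\alpha)^2}{2fN^2}.\tag{5.7}$$

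The first holds for $F=\tan\theta$. The second holds because $W\partial_\rho\alpha/(fN^2)=-4a\beta\sin2\theta$. On functions of $z=\sinh^2\rho$ we have $\Box=\partial_z\,4z(1+z)\,\partial_z$. Using (5.4), all three expressions in the last equation equal $2\gamma(\gamma-1)/P^2$.

We also find $T_{\rho\theta}=0$ and

$$T_{\theta\theta}=\frac4{\sin^22\theta},\qquad T_{\rho\rho}=\frac{\big[(\gamma-1)\tanh\rho-\gamma\coth\rho\big]^2}{P^2}=\frac4{\sinh^22\rho}.$$

Thus $T_{\mu\nu}=-\partial_\mu\partial_\nu\log W$, and (3.5) is solved by

$$h=\kappa\,(d\rho^2+d\theta^2)\tag{5.8}$$

for any constant $\kappa>0$. Finally, (3.6) gives $d\chi=-4a\beta\sin2\theta\,d\theta\;v$, so

$$\chi=\tfrac12\,q\cos2\theta\;v .\tag{5.9}$$

Properties (B1)–(B3) can be read off from (5.1), (5.5), (5.6) and (5.9). On the three rods, the degenerating entries $\tan^2\theta$, $f$ and $\cot^2\theta$ are each $\asymp W^2$. The lapse $N$ is bounded above and below, and $N,f\to1$ at infinity. The potential $\chi$ is bounded, is parallel to $v$, and equals $\pm qv/2+O(W^2)$ near the outer rods.

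Every choice of $(v,a,q)$ is therefore realised. By Section 4.4, every regular one-bolt solution has the form (5.5)–(5.9).

### 5.3 Smoothness and the supergravity fields

On $I_0$ and $I_2$, condition (4.6) gives $\kappa=n_5$. On the bolt, $\mathcal H(v,v)=L^2f\simeq L^2\rho^2/\gamma$, so (4.6) gives $\gamma=L^2/n_5$. Setting $\Delta=n_5\beta$, equation (5.4) becomes

$$\Delta^2=L^2-n_5 .\tag{5.10}$$

This is the second condition in (2.3).

We next show that the torus components of the fields are

$$G+B=(G+B)_\infty+\frac{(\bar w+w)^\flat\otimes(\bar w-w)^\flat}{\Sigma}.\tag{5.11}$$

It suffices to check that the graph of the right-hand side contains the $+1$ eigenspace of $S$. This eigenspace is spanned by two kinds of vector.

The first kind consists of the $+1$ eigenvectors of $S_\infty$ that are $\eta$-orthogonal to $v$. Their vector parts are orthogonal to $w+\bar w$, so the correction in (5.11) annihilates them, as required.

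The second is the single vector

$$v+f\bar v=\big(w+f\bar w;\ \bar w^\flat+fw^\flat+\iota_{w+f\bar w}B_\infty\big).$$

It lies in the graph if $|w|^2+f|\bar w|^2=(1-f)\Sigma$. This holds for

$$\Sigma=|w|^2+\frac{L^2f}{1-f}=|w|^2+n_5\sinh^2\rho ,$$

in agreement with (2.5).

For the time components, use $\mathcal A=\Delta\,\bar v/(n_5P)$ and $\Sigma+|\bar w|^2=n_5P$. Equations (3.1), (3.3) and (5.11) give

$$g_{ta}=\frac{\Delta\,\bar w^\flat_a}{\Sigma},\qquad B_{ta}=-\frac{\Delta\,w^\flat_a}{\Sigma},\qquad g_{tt}=-N^2+A^ag_{ta}=-1+\frac{\Delta^2}{\Sigma}.$$

For the dilaton,

$$\frac{\det G}{\det G_\infty}=\Big(1-\frac{|w|^2}\Sigma\Big)\Big(1+\frac{|\bar w|^2}\Sigma\Big)=\frac{n_5^2\,P\sinh^2\rho}{\Sigma^2},$$

so $e^{-2\Phi}=W/(N\sqrt{\det G})\propto a\,\Sigma$. We have recovered all of (2.6). The rod length enters only through the constant in the dilaton.

Conversely, the fields (2.6) solve the field equations by Section 5.2, and they clearly satisfy (A4). Only smoothness at $\rho=0$ remains to be checked.

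Since $k\neq0$, the vector $w$ generates a locally free circle action on $Y=\mathbb R_t\times S^3\times T^{d-2}$, with connection form $\varpi=\omega/|w|^2$. We can rewrite (2.6) as

$$\begin{aligned}g&=n_5\Big(d\rho^2+\frac{|w|^2\sinh^2\rho}{\Sigma}\,\varpi^2\Big)+\big(g_Y-|w|^2\varpi^2\big)+\frac{\bar\omega^2}{\Sigma},\\ B&=\big(B_\infty+\varpi\wedge\bar\omega\big)-\frac{n_5\sinh^2\rho}{\Sigma}\,\varpi\wedge\bar\omega .\end{aligned}$$

The tensors $g_Y-|w|^2\varpi^2$ and $\bar\omega$ are invariant and annihilate $w$. So does $d(B_\infty+\varpi\wedge\bar\omega)$, because $\iota_wB_\infty+\bar\omega$ has constant components. All three therefore descend to $Y/U(1)$.

On the orbifold $(\mathbb R^2\times Y)/U(1)$, the tensors $d\rho^2+\rho^2\varpi^2$ and $\rho^2\varpi$ are smooth. The function $|w|^2/\Sigma$ is smooth and equals one at $\rho=0$. Hence $g$, $H$ and $\Phi$ are smooth there. The constant-$t$ slices are spacelike and $N>0$, which gives (A2). This proves the first statement of Theorem 2.

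### 5.4 Flux quantisation and spin structure

In string theory $B$ has a holonomy on every closed two-surface. It is represented by our $B_{ab}$ plus a constant $b_{ab}$. The holonomy on the torus generated by integer vectors $e,e'$ is $\exp[2\pi i\,(B+b)(e,e')]$.

For $e=w_j$, this torus bounds a solid torus that collapses on $I_j$, so its holonomy must tend to one there. Hence $\lambda_j+\iota_{w_j}b$ has integer components. In other words, each rod vector lies in the Narain lattice.

For the outer rods this requires $n_5$, $b_{\phi a}$ and $b_{\psi a}$ to be integers. For the bolt it then requires

$$p_i-k^jb_{ji}\in\mathbb Z .\tag{5.12}$$

In six dimensions this says that $p=n_5mn/k$ is an integer. In [4] this condition was obtained from the spectrum and from T-duality.

For the parity condition we extend the spin structure argument of [1]. The $2\pi$ flow of an integer vector $e$ acts on spinors by a sign $\varsigma(e)$, and $\varsigma(e+e')=\varsigma(e)\varsigma(e')$. For a rod vector this flow is a full rotation of a plane, so $\varsigma(w_j)=-1$. Applying this to $\partial_\phi$, $\partial_\psi$ and $w$ gives

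$$(-1)^{m+n}\prod_i\varsigma(\partial_i)^{k^i}=-1 .\tag{5.13}$$

With periodic fermions, $m+n$ must be odd. Equations (2.3), (2.7), (5.12) and (5.13) are the conditions that define the JMaRT family in [4]. Together with $b_2(\mathcal C)=K-1$, this completes the proof of Theorem 2.

### 5.5 Fivebrane sources

The family in [4] also contains limits with $k=0$, which have explicit fivebrane sources. These can be included by weakening (A3).

Assume the form (3.1) and the same asymptotics. Require only that, near each boundary point of $\mathcal O$, the fields $(h,W,N,\mathcal H,\mathcal A)$ are a constant $O(d,d)$ transform of those at a regular rod or corner.

The vector $v_j$ is then defined up to sign by (4.5) and (4.6). Equations (4.3) and (4.6) and properties (B1) and (B2) are $O(d,d)$ covariant, so they continue to hold. The one-bolt solutions are therefore again of the form (2.3)–(2.6). The only differences are that $k$ may vanish and that integrality of the rod vector must be imposed separately.

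In six dimensions, $k=0$ forces $mn=0$ and leaves $p$ free. Taking $n=0$ and $m\neq0$ gives the NS5-P solutions of [4].

## 6 Discussion

We have extended the geometric uniqueness result of [4] from a finite-parameter family of cosets to all regular toric NSNS throat geometries with one bolt. Each condition on the gauging has a spacetime origin:

| Condition | Origin |
|---|---|
| $l_3=r_3$ | The shrinking circle has no time component |
| Chirality of the $S^3$ currents | Smoothness at the two corners |
| $kp=n_5mn$ | The rod vector is null |
| $\Delta^2=L^2-n_5$ | No conical defect on the bolt |
| $p\in\mathbb Z$ | Flux quantisation |
| $m+n$ odd | Periodic fermions |

It follows that no other choice of currents, gauge group or numerator group can give a new supergravity background in this class. In ten dimensions, exciting the torus moduli and Wilson lines only promotes $k$ and $p$ to vectors. A new regular stationary microstate in the throat must have a different orbit structure, less symmetry, or Ramond-Ramond fields. The non-circular supertubes of [21] are examples with less symmetry.

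Our results concern two-derivative supergravity, and they do not address the string spectrum or stability. For two or more bolts, Theorem 1 reduces the classification to finitely many parameters, but we have not determined which values give smooth solutions. The asymptotically flat case is also not covered, since it requires a different family of comparison solutions.

## References

[1] V. Jejjala, O. Madden, S. F. Ross and G. Titchener, *Non-supersymmetric smooth geometries and D1-D5-P bound states*, hep-th/0504181.

[2] E. J. Martinec and S. Massai, *String theory of supertubes*, arXiv:1705.10844.

[3] E. J. Martinec, S. Massai and D. Turton, *String dynamics in NS5-F1-P geometries*, arXiv:1803.08505.

[4] D. Bufalini, S. Iguri, N. Kovensky and D. Turton, *Black hole microstates from the worldsheet*, arXiv:2105.02255.

[5] D. Bufalini, S. Iguri, N. Kovensky and D. Turton, *Worldsheet correlators in black hole microstates*, arXiv:2203.13828.

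[6] A. Dei and E. J. Martinec, *NS5-brane backgrounds and coset CFT partition functions*, arXiv:2403.17258.

[7] S. Chakraborty and S. Hampton, *A 4d non-BPS NS-NS microstate*, arXiv:2306.03167.

[8] T. Harmark, *Stationary and axisymmetric solutions of higher-dimensional general relativity*, hep-th/0408141.

[9] S. Hollands and S. Yazadjiev, *A uniqueness theorem for stationary Kaluza-Klein black holes*, arXiv:0812.3036.

[10] P. O. Mazur, *Proof of uniqueness of the Kerr-Newman black hole solution*, J. Phys. A 15 (1982) 3173.

[11] G. Weinstein, *N-black hole stationary and axially symmetric solutions of the Einstein/Maxwell equations*, gr-qc/9412036.

[12] A. Alaee, M. Khuri and H. Kunduri, *Existence and uniqueness of stationary solutions in 5-dimensional minimal supergravity*, arXiv:1904.12425.

[13] J. Maharana and J. H. Schwarz, *Noncompact symmetries in string theory*, hep-th/9207016.

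[14] A. Sen, *Strong-weak coupling duality in three dimensional string theory*, hep-th/9408083.

[15] S. F. Hassan and A. Sen, *Marginal deformations of WZNW and coset models from O(d,d) transformation*, hep-th/9210121.

[16] A. Giveon and E. Kiritsis, *Axial-vector duality as a gauge symmetry and topology change in string theory*, hep-th/9303016.

[17] K. Sfetsos, *Rotating NS5-brane solution and its exact string theoretical description*, hep-th/9903201.

[18] B. Carter, *Killing horizons and orthogonally transitive groups in space-time*, J. Math. Phys. 10 (1969) 70.

[19] R. Schoen and S.-T. Yau, *Compact group actions and the topology of manifolds with non-positive curvature*, Topology 18 (1979) 361.

[20] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer (2001), Chapter 5.

[21] E. J. Martinec, S. Massai and D. Turton, *Stringy structure at the BPS bound*, arXiv:2005.12344.
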